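\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\kr}{\mathrm{Ker}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathit{can}}
\newcommand{\cocan}{\mathit{cocan}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dia}{\hfill$\Diamond$}

\begin{document}

\begin{center}
{\large\bf ENTWINING STRUCTURES WITHOUT THE GALOIS CONDITION}
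\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The existence and uniqueness of the canonical entwining map of a
coalgebra-Galois extension is extended to coactions whose canonical map is
neither injective nor surjective. For an algebra $A$ of countable dimension it
suffices that the transpose of the canonical map be injective, and then an
entwining exists if and only if the image of the transpose is closed under
composition. The same criterion covers weak entwinings and coextensions. For
cosemisimple coalgebras it is shown to hold when $\dim A<\dim k^{\N}$ and to
fail at $\dim A=\dim k^{\N}$. Two questions of Schauenburg and Schneider on
canonical entwinings and Doi-Koppinen data are also answered.
\end{abstract}

\section{Introduction}

An entwining structure \cite{BrzMa:coa} is a rule for moving elements of an
algebra $A$ past elements of a coalgebra $C$. In the theory of coalgebra
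principal bundles it takes the place of the multiplicativity of a coaction.
Brzezi\'nski and Hajac discovered that this rule need not be postulated. If $A$
is a $C$-comodule with bijective canonical map $\can:A\ot_BA\to A\ot C$, then
exactly one entwining makes $A$ an entwined module
\cite[Theorem~2.7]{BrzHaj:coa}, and a dual statement holds for coextensions
\cite[Theorem~3.5]{BrzHaj:coa}. This result was later carried over to
non-commutative base rings \cite{BohBrz:str} and placed in a categorical setting
\cite{BohMen:pre}. As far as we know, the weakest hypothesis on the canonical map
used so far is that it be a split monomorphism, which yields a weak entwining
\cite{Brz:str,BrzTurWri:wea}. Throughout, the entwining is written down with the
help of a left inverse of the canonical map. Yet a comodule algebra is entwined
whether or not such an inverse exists.

In this article we dispense with the inverse. Any vector space $V$ that is a
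right $A$-module and a right $C$-comodule determines a map
\[
\Phi:\Hom(C,A)\longrightarrow\End(V),\qquad \Phi(f)(v)=v\sw0f(v\sw1),
\]
which for $V=A$ is the transpose of $\can$. Suppose that $\Phi$ is injective and
that $A$ and $V$ have countable dimension. Our main result
(Theorem~\ref{main}) says that $V$ is an entwined module for some entwining
\emph{if and only if} $\im\Phi$ is closed under composition, and that the
entwining is then unique. The theorem also allows a kernel that is a direct
summand, and it replaces countability by any one of three finiteness conditions.
In this form it contains both theorems of \cite{BrzHaj:coa} and the weak version
of \cite{Brz:str}. The difficulty lies in infinite-dimensional $C$: the
hypothesis provides the would-be entwining only as a formal infinite sum, and one
has to prove that the sum is finite. We do so by a closed graph argument under
the bound $\dim A<\dim k^{\N}$, and we show that this bound is exact.

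We then turn to examples. They show that the new hypothesis is strictly weaker
than the earlier ones. They also show that the conclusion cannot be strengthened
to the existence of a Doi-Koppinen datum, not even for principal extensions,
which settles two questions left open in \cite{SchSch:gen}.

\emph{Notation.} We work over a field $k$. Algebras are associative, unital and
non-zero, coalgebras are coassociative, counital and non-zero, and maps are
$k$-linear. The name of a space also denotes its identity map. We write
$\Delta(c)=c\sw1\ot c\sw2$ and $\Delta_V(v)=v\sw0\ot v\sw1$, with summation
implied. The space $\Hom(C,A)$ is an algebra under the convolution product $*$,
with unit $\eps$, and it contains $C^*$. For a subspace $Y\subseteq C$, the
annihilator of $Y$ in $C^*$ is $Y^\perp$. The word ``countable'' includes
``finite''. By the Erd\H{o}s-Kaplansky theorem, the space $k^{\N}$ of all
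sequences has dimension $|k|^{\aleph_0}\geq2^{\aleph_0}$.

\section{Nondegenerate module-comodules}

We begin with entwining maps in the weak form due to Caenepeel and De Groot. For
a map $\psi:C\ot A\to A\ot C$ we write
$\psi(c\ot a)=a_\alpha\ot c^\alpha=a_\beta\ot c^\beta$.

\begin{definition}[\cite{CaeDeG:mod}]\label{ent}
Let $A$ be an algebra, $C$ a coalgebra and $e\in\Hom(C,A)$ an idempotent. A map
$\psi:C\ot A\to A\ot C$ is a \emph{weak entwining with idempotent $e$} iff, for
all $a,b\in A$ and $c\in C$,
\begin{align}
(ab)_\alpha\ot c^\alpha&=a_\alpha b_\beta\ot c^{\alpha\beta},\label{w1}\\
a_\alpha\ot\Delta(c^\alpha)&=a_{\alpha\beta}\ot{c\sw1}^\beta\ot{c\sw2}^\alpha,
\label{w2}\\
1_\alpha\ot c^\alpha&=e(c\sw1)\ot c\sw2,\label{w3}\\
a_\alpha\eps(c^\alpha)&=e(c)a.\label{w4}
\end{align}
For $e=\eps$ it is called an \emph{entwining} \cite{BrzMa:coa}.
\end{definition}

By a \emph{module-comodule} we mean a vector space $V$ that is a right
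$A$-module and a right $C$-comodule, with no compatibility assumed. It is an
\emph{entwined module} for $\psi$ iff
\begin{equation}\label{E}
\Delta_V(va)=v\sw0a_\alpha\ot{v\sw1}^\alpha,\qquad v\in V,\ a\in A.
\end{equation}
We shall regard (\ref{E}) as a linear equation for an unknown map $\psi$.

Let $\Phi$ be the map defined in the Introduction, and put $\rho_a(v):=va$. Then
$\Phi(\eps)=\id$, and $\rho_a$ is the image of $c\mapsto\eps(c)a$. By
coassociativity,
\[
\Phi(f*g)(v)=\big(\Phi(f)(v\sw0)\big)\,g(v\sw1).
\]
Hence $\kr\Phi$ is a right ideal of $\Hom(C,A)$, and $\Phi(e)=\id$ implies
$\Phi(e*g)=\Phi(g)$ for all $g$.

\begin{definition}\label{nondeg}
Let $V$ be a module-comodule and $e\in\Hom(C,A)$ an idempotent with
$\Phi(e)=\id$. We call $V$ \emph{$e$-nondegenerate} iff $\Phi(f)=0$ implies
$e*f=0$.
\end{definition}

Thus $V$ is $\eps$-nondegenerate exactly when $\Phi$ is injective. It is
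$e$-nondegenerate for some $e$ exactly when the right ideal $\kr\Phi$ is
generated by an idempotent, namely $\eps-e$.

Given a vector space $Y$, call a map $g:C\to A\ot Y$ \emph{normalised} iff
$e(c\sw1)g(c\sw2)=g(c)$ for all $c$. Call $\psi$ normalised iff every map
$c\mapsto\psi(c\ot a)$ is. This is no condition when $e=\eps$. Every weak
entwining with idempotent $e$ is normalised, as one sees by applying (\ref{w1})
to the product $1\cdot a$ and using (\ref{w3}). The next proposition shows that
nondegeneracy is precisely what makes a solution of (\ref{E}) unique, and that a
unique solution satisfies the axioms automatically.

\begin{prop}\label{formal}
Let $V$ be a module-comodule and $e$ an idempotent with $\Phi(e)=\id$.
\begin{enumerate}
\item[\rm(i)] If (\ref{E}) has a solution, then $\im\Phi$ is a subalgebra of
$\End(V)$.
\item[\rm(ii)] If $V$ is $e$-nondegenerate, then (\ref{E}) has at most one
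normalised solution, and such a solution is a weak entwining with idempotent $e$.
\item[\rm(iii)] If (\ref{E}) has exactly one normalised solution, then $V$ is
$e$-nondegenerate.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Equation (\ref{E}) gives $\Phi(g)\circ\Phi(f)=\Phi(h)$, where
$h(c)=f(c\sw2)_\alpha\,g({c\sw1}^\alpha)$. (This is the formula for Koppinen's
smash product \cite{Kop:var}.)

(ii) For $g:C\to A\ot Y$ put $\widehat g(v):=v\sw0g(v\sw1)\in V\ot Y$. A
normalised $g$ is determined by $\widehat g$. Indeed, suppose that $g$ is
normalised and $\widehat g=0$. For each $\varphi\in Y^*$ the map
$f=(A\ot\varphi)\circ g$ satisfies $f=e*f$ and $\Phi(f)=0$, so $f=0$. Hence
$g=0$. Taking $Y=C$ we obtain uniqueness.

Now let $\psi$ be a normalised solution, and view the two sides of each of
(\ref{w1})--(\ref{w4}) as maps of $c$. All eight maps are normalised, because
$\psi$ is normalised and $e*e=e$. (On the right of (\ref{w2}) one uses the copy
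of $\psi$ labelled by $\beta$.) It remains to compare their images under
$g\mapsto\widehat g$. For (\ref{w1}), two applications of (\ref{E}) give
\[
v\sw0a_\alpha b_\beta\ot{v\sw1}^{\alpha\beta}
=(va)\sw0b_\beta\ot{(va)\sw1}^\beta=\Delta_V(vab)
=v\sw0(ab)_\alpha\ot{v\sw1}^\alpha .
\]
For (\ref{w2}) we have
\begin{align*}
v\sw0a_{\alpha\beta}\ot{v\sw1}^\beta\ot{v\sw2}^\alpha
&=\Delta_V(v\sw0a_\alpha)\ot{v\sw1}^\alpha=(\Delta_V\ot C)\Delta_V(va)\\
&=(V\ot\Delta)\Delta_V(va)=v\sw0a_\alpha\ot\Delta({v\sw1}^\alpha).
\end{align*}
By (\ref{E}) and $\Phi(e)=\id$, both sides of (\ref{w3}) give $\Delta_V(v)$, and
both sides of (\ref{w4}) give $va$.

(iii) Otherwise there is an $f=e*f\neq0$ with $\Phi(f)=0$. Choose non-zero
$\varphi\in A^*$ and $c_0\in C$. Adding $c\ot a\mapsto\varphi(a)f(c)\ot c_0$ to a
normalised solution produces a different one.
\end{proof}

What remains is to reverse (i). Let $D$ denote the \emph{coefficient coalgebra}
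of $V$, i.e., the smallest subcoalgebra of $C$ with
$\Delta_V(V)\subseteq V\ot D$. We can now state our principal result.

\begin{theorem}\label{main}
Let $V$ be an $e$-nondegenerate module-comodule satisfying at least one of the
following conditions:
\begin{enumerate}
\item[\rm(a)] $\dim A<\dim k^{\N}$, and $D$ is a direct sum of subcoalgebras of
countable dimension;
\item[\rm(b)] $\dim D<\infty$;
\item[\rm(c)] for each $c\in C$ there is a finite set $W\subseteq V$ such that
$(e*f)(c)=0$ whenever $\Phi(f)$ vanishes on $W$.
\end{enumerate}
Then the following statements are equivalent:
\begin{enumerate}
\item[\rm(1)] $V$ is an entwined module for a weak entwining $\psi$ with
idempotent $e$.
\item[\rm(2)] $\im\Phi$ is closed under composition.
\item[\rm(3)] $\Phi(\xi)\circ\rho_a\in\im\Phi$ for all $\xi\in C^*$ and all $a$
in some set of generators of the algebra $A$.
\end{enumerate}
If they hold, $\psi$ is unique. For $e=\eps$ it is an entwining.
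\end{theorem}

Observe that the requirement on $D$ in (a) is met if $V$ or $C$ has countable
dimension, and also if $C$ is cosemisimple. In particular, (a) holds whenever $A$
and $V$ have countable dimension, whatever the coalgebra $C$.

\begin{proof}
The implication (1)$\Rightarrow$(2) and the uniqueness follow from
Proposition~\ref{formal}, and (2)$\Rightarrow$(3) is clear. Assume (3).

Let $A'$ be the set of those $a\in A$ for which there is a map
$\psi_a:C\to A\ot C$ with
\begin{equation}\label{Ea}
\Delta_V(va)=v\sw0\psi_a(v\sw1),\qquad v\in V.
\end{equation}
This is a subspace containing $1$. It is closed under products, since one can
take $\psi_{ab}=(m\ot C)\circ(A\ot\psi_b)\circ\psi_a$, where $m$ is the product
of $A$. Suppose we know that $A'=A$. Choosing $\psi_a$ for $a$ in a basis of $A$,
we get a solution $\psi'$ of (\ref{E}). As $\Phi(e)=\id$ and $e*e=e$, the map
$c\ot a\mapsto e(c\sw1)\psi'(c\sw2\ot a)$ is a normalised solution, and (1)
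follows from Proposition~\ref{formal}(ii). It is therefore enough to show that
each generator $a$ as in (3) belongs to $A'$.

Fix such an $a$. By nondegeneracy, $\Phi$ maps $e*\Hom(C,A)$ bijectively onto
$\im\Phi$. So there is a linear map $T:C^*\to e*\Hom(C,A)$ determined by
\begin{equation}\label{T}
\Phi(T\xi)(v)=(va)\sw0\,\xi\big((va)\sw1\big),\qquad v\in V,\ \xi\in C^*.
\end{equation}
We claim that
\begin{equation}\label{cont}
\parbox{0.8\textwidth}{for each $c\in D$ there is a finite-dimensional
$Y\subseteq C$ such that $(T\xi)(c)=0$ for all $\xi\in Y^\perp$.}
\end{equation}
In case (b) take $Y=D$. For $\xi\in D^\perp$ the right-hand side of (\ref{T})
vanishes, whence $T\xi=0$. In case (c) take $Y$ such that
$\Delta_V(Wa)\subseteq V\ot Y$. For $\xi\in Y^\perp$ the map $\Phi(T\xi)$
vanishes on $W$, whence $(T\xi)(c)=(e*T\xi)(c)=0$.

In case (a) write $D=\bigoplus_\mu D_\mu$, with each $D_\mu$ a subcoalgebra of
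countable dimension. Then $V=\bigoplus_\mu V_\mu$, where
$\Delta_V(V_\mu)\subseteq V_\mu\ot D_\mu$. Fix an index $\lambda$ and a basis
$c_1,c_2,\dots$ of $D_\lambda$. By linearity it suffices to prove (\ref{cont})
for $c=c_n$. We apply Lemma~\ref{graph} to the maps
\[
T_n:C^*\longrightarrow A,\qquad T_n\xi:=(T\xi)(c_n).
\]
(If the basis is finite, the remaining $T_n$ are zero maps to the zero space.)
Let $(z_n)$ be a sequence as in the hypothesis of that lemma. Define
$w\in\Hom(C,A)$ by $w(c_n)=z_n$, letting $w$ vanish on all $D_\mu$ with
$\mu\neq\lambda$ and on a linear complement of $D$. The assumption on $(z_n)$
means that for all finite-dimensional $F\subseteq D_\lambda$ and $Y\subseteq C$
\begin{equation}\label{approx}
\mbox{there is a $\xi\in Y^\perp$ such that $T\xi$ and $w$ agree on $F$.}
\end{equation}
We must show that $w=0$. For $v\in V_\lambda$ choose $F$ and $Y$ with
$\Delta_V(v)\in V\ot F$ and $\Delta_V(va)\in V\ot Y$. With $\xi$ as in
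(\ref{approx}), equation (\ref{T}) yields $\Phi(w)(v)=\Phi(T\xi)(v)=0$. On the
other summands $V_\mu$ the map $\Phi(w)$ vanishes by construction. Thus
$\Phi(w)=0$, and so $e*w=0$. Now take $d\in D_\lambda$, a finite-dimensional
subcoalgebra $F\subseteq D_\lambda$ containing $d$, and $\xi$ as in
(\ref{approx}) with $Y=0$. Then
\[
w(d)=(T\xi)(d)=(e*T\xi)(d)=(e*w)(d)=0.
\]
Hence Lemma~\ref{graph} applies, and (\ref{cont}) holds in case (a) as well.

By (\ref{cont}), for $c\in D$ the map $\xi\mapsto(T\xi)(c)$ factors through
$C^*/Y^\perp\cong Y^*$. Consequently there is an element
$\psi_a(c)\in A\ot Y\subseteq A\ot C$ such that
\[
(A\ot\xi)\big(\psi_a(c)\big)=(T\xi)(c),\qquad\xi\in C^*.
\]
This property determines $\psi_a(c)$ in $A\ot C$, so $\psi_a$ is linear on $D$.
Extend it linearly to $C$ in any way. By (\ref{T}), the two sides of (\ref{Ea})
agree after applying $V\ot\xi$ for every $\xi\in C^*$. Therefore they are equal,
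and $a\in A'$.
\end{proof}

\begin{remark}
Suppose that $\dim C<\infty$ and $e=\eps$. Then (2) says that two subalgebras of
$\End(V)$ factorise a third one, and the theorem amounts to the known description
of algebra factorisations by twisting maps (see \cite[Section~2]{BrzMa:geo} and
the references there). The essential new point is (\ref{cont}) under condition
(a). Proposition~\ref{sharp} below shows that the bound on $\dim A$ cannot be
raised. We do not know whether the requirement on $D$ in (a) can be omitted. \dia
\end{remark}

\section{Dually Galois extensions and coextensions}

Let $A$ be an algebra and a right $C$-comodule, and take $V=A$. As in
\cite{BrzHaj:coa}, put
\begin{gather*}
B:=\{b\in A\;|\;\Delta_A(ba)=b\Delta_A(a)\mbox{ for all }a\in A\},\\
\can:A\ot_BA\longrightarrow A\ot C,\qquad a\ot_Ba'\longmapsto a\Delta_A(a').
\end{gather*}
The extension $B\subseteq A$ is \emph{$C$-Galois} iff $\can$ is bijective. The
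map $\Phi$ takes values in the algebra $\End({}_BA)$ of left $B$-linear
endomorphisms of $A$. Identify $f\in\Hom(C,A)$ with the left $A$-linear map
$a\ot c\mapsto af(c)$, and $g\in\End({}_BA)$ with the left $A$-linear map
$\bar g:a\ot_Ba'\mapsto ag(a')$. Then $\Phi$ becomes the transpose of $\can$.

\begin{definition}\label{dual}
The extension $B\subseteq A$ is \emph{dually $C$-Galois} iff
$\Phi:\Hom(C,A)\to\End({}_BA)$ is bijective.
\end{definition}

This condition is familiar in settings where an entwining is given from the start
(see \cite{Cae:gal}). For finite group actions it goes back to Auslander's work
\cite{Aus:pur}. Since $\End({}_BA)$ is an algebra, Theorem~\ref{main} shows that
the condition \emph{produces} the entwining.

\begin{corollary}\label{ext}
Let $C$ be any coalgebra, and let $A$ be a dually $C$-Galois extension of $B$.
Assume that $A$ has countable dimension (e.g., is finitely generated) or, more
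generally, that one of {\rm(a)--(c)} holds with $e=\eps$. Then exactly one
entwining makes $A$ an entwined module. \qed
\end{corollary}

Next we check that the earlier results are special cases of Theorem~\ref{main},
with no restriction on dimensions. The following proposition recovers the weak
entwining of \cite{Brz:str} (see also \cite[Section~3.1]{BrzTurWri:wea}). For
$\sigma=\can^{-1}$ we have $e=\eps$, and it recovers
\cite[Theorem~2.7]{BrzHaj:coa}.

\begin{prop}\label{old}
Let $\sigma$ be a left $A$-linear right $C$-colinear left inverse of $\can$. Put
$p:=\can\circ\sigma$ and $e(c):=(A\ot\eps)p(1\ot c)$. Then $A$ is
$e$-nondegenerate, condition {\rm(c)} holds, and $\im\Phi=\End({}_BA)$.
\end{prop}

\begin{proof}
Linearity and colinearity give $p(a\ot c)=ae(c\sw1)\ot c\sw2$. Hence $p^2=p$
implies $e*e=e$, and $p\circ\Delta_A=\Delta_A$ implies $\Phi(e)=\id$. Write
$\sigma(1\ot c)=\sum_ia_i\ot_Ba_i'$. Then
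$e(c\sw1)\ot c\sw2=\sum_ia_i\Delta_A(a_i')$, so that
\[
(e*f)(c)=\sum_ia_i\Phi(f)(a_i').
\]
This proves (c) and nondegeneracy. Finally, given $g\in\End({}_BA)$, put
$f(c):=\bar g(\sigma(1\ot c))$. Then
$\Phi(f)(a)=\bar g(\sigma(\Delta_A(a)))=\bar g(1\ot_Ba)=g(a)$.
\end{proof}

Geometrically, Corollary~\ref{ext} allows the Galois condition to fail in
codimension two. In the next statement, localisations are those of left
$A$-modules.

\begin{prop}\label{codim}
Let $A$ be a commutative Noetherian integrally closed domain and a right
$C$-comodule. Assume that $\can$ becomes bijective over the field of fractions
$K$ of $A$, and surjective after localisation at every prime of height one. Then
$A$ is dually $C$-Galois and satisfies {\rm(c)} with $e=\eps$. Hence exactly one
entwining makes $A$ an entwined module.
\end{prop}

\begin{proof}
For each $c\in C$ there is a non-zero $t\in A$ with
$t\ot c=\sum_ia_i\Delta_A(a_i')$ for some $a_i,a_i'\in A$. Then
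$tf(c)=\sum_ia_i\Phi(f)(a_i')$, which gives (c) and the injectivity of $\Phi$.
For $g\in\End({}_BA)$ consider the $K$-linear map
\[
G:=(K\ot_A\bar g)\circ(K\ot_A\can)^{-1}:K\ot C\longrightarrow K,
\]
and put $f(c):=G(1\ot c)$. If $\mathfrak p$ is a prime of height at most one,
then $1\ot c=s^{-1}\can(z)$ for some $s\notin\mathfrak p$ and $z\in A\ot_BA$.
Thus $f(c)=s^{-1}\bar g(z)\in A_{\mathfrak p}$. The intersection of these rings
$A_{\mathfrak p}$ is $A$, so $f\in\Hom(C,A)$. Moreover,
$\Phi(f)(a)=G(\Delta_A(a))=g(a)$.
\end{proof}

Coextensions require no separate dualisation of the proof. Let $C$ be a coalgebra
and a right $A$-module, and take $V=C$. In \cite[Lemmas~3.2 and~3.3]{BrzHaj:coa}
a quotient coalgebra $B$ of $C$ is constructed such that $A$ acts on $C$ by left
$B$-colinear maps. The coextension is \emph{$A$-Galois} iff the left $C$-colinear
map
\[
\cocan:C\ot A\longrightarrow C\Box_BC,\qquad c\ot a\longmapsto c\sw1\ot c\sw2a,
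\]
is bijective. Every map $\Phi(f):c\mapsto c\sw1f(c\sw2)$ is left $B$-colinear.
We call the coextension \emph{dually $A$-Galois} iff $\Phi$ is a bijection of
$\Hom(C,A)$ onto the algebra of left $B$-colinear endomorphisms of $C$. The
result below contains \cite[Theorem~3.5]{BrzHaj:coa}.

\begin{corollary}\label{coext}
Let $C$ be a dually $A$-Galois coextension. Assume that $A$ and $C$ have
countable dimension or, more generally, that one of {\rm(a)--(c)} holds with
$e=\eps$. Then exactly one entwining makes $C$ an entwined module. Every
$A$-Galois coextension is dually $A$-Galois and satisfies {\rm(c)}.
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem~\ref{main}. For the second, note
that
\begin{equation}\label{co}
\cocan\circ(C\ot f)\circ\Delta=(C\ot\Phi(f))\circ\Delta .
\end{equation}
Let $\cocan$ be bijective. If $\Phi(f)$ vanishes on a basis of a
finite-dimensional subcoalgebra containing $c$, then (\ref{co}) gives
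$c\sw1\ot f(c\sw2)=0$, so $f(c)=0$. This proves (c) and the injectivity of
$\Phi$. If $g:C\to C$ is left $B$-colinear, then $(C\ot g)\circ\Delta$ takes
values in $C\Box_BC$. The map $\cocan^{-1}\circ(C\ot g)\circ\Delta$ is left
$C$-colinear, so it equals $(C\ot f)\circ\Delta$ for some $f\in\Hom(C,A)$.
Applying $\eps\ot C$ to (\ref{co}) we obtain $\Phi(f)=g$.
\end{proof}

\section{Entwinings of group-like coalgebras}

Throughout this section $C=kX$ is the cosemisimple coalgebra with a basis $X$ of
group-like elements. A coaction on $A$ is then a vector space decomposition
$A=\bigoplus_{x\in X}A_x$, and $B$ consists of those $b$ for which
$bA_x\subseteq A_x$ for all $x$. On $A_x$ the map $\Phi(f)$ is right
multiplication by $f(x)$. Hence $A$ is dually Galois if and only if, for each
$x$, every left $B$-linear map $A_x\to A$ is right multiplication by a unique
element of $A$. Equation (\ref{E}) reads
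\begin{equation}\label{Ex}
\Delta_A(za)=z\,\psi(x\ot a),\qquad z\in A_x,\ a\in A.
\end{equation}

\begin{example}
Neither the injectivity nor the surjectivity of $\can$ alone yields an entwining,
even a weak one. First take
\[
A=k[t]=k[t^3]\oplus k[t^3]\,t\oplus k[t^3]\,(1+t^2).
\]
Here $B=k[t^3]$, and $\can$ is the injective diagonal matrix with entries $1$,
$t$, $1+t^2$. The first component of $t\cdot t$ is $-1$, so (\ref{Ex}) with
$z=a=t$ would make $t$ invertible. This also shows that the height-one primes
cannot be left out of Proposition~\ref{codim}.

Next take $A=k[t]/(t^3-1)=k\oplus(kt+kt^2)$. Both components contain a unit, so
$\can$ is surjective. The first components of $t\cdot t$ and $t^2\cdot t$ are $0$
and $1$. Thus (\ref{Ex}) would give an element $b$ with $tb=0$ and $t^2b=1$,
which is impossible. \dia
\end{example}

The dimension bound in Theorem~\ref{main} is exact over every field:

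\begin{prop}\label{sharp}
There is a dually $kX$-Galois extension $k\subseteq A$ with
$\dim A=\dim k^{\N}$ for which (\ref{E}) has no solution.
\end{prop}

\begin{proof}
Let $U$ have countably infinite dimension, and let $A$ be the algebra of linear
endomorphisms of $U$, written to the right of their arguments. As a space of
matrices, $A$ embeds in $k^{\N\times\N}$ and contains all diagonal matrices.
Hence $\dim A=\dim k^{\N}$. Write $U=\bigoplus_{i\in\N}U_i$ with $U_i\cong U$,
and let $s_i\in A$ map $U$ isomorphically onto $U_i$. Then
\begin{equation}\label{si}
A\longrightarrow A^{\N},\qquad a\longmapsto(s_ia)_{i\in\N},
\end{equation}
is bijective. It follows that $1$ and the $s_i$ are linearly independent. Indeed,
multiplying a relation $\sum_{i\leq n}\lambda_is_i=\lambda1$ on the right by a
non-zero $a$ with $s_ia=0$ for $i\leq n$ gives $\lambda=0$. Multiplying it by an
$a$ with $s_ia=\delta_{ij}1$ then gives $\lambda_j=0$.

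The algebra $A$ is spanned by units. To see this, use $U\cong U\oplus U$ to
identify $A$ with $M_2(A)$. For $r\in A$ and $i\neq j$, the matrix
$rE_{ij}=(1+rE_{ij})-1$ is a difference of units, and so is
$rE_{ii}=rE_{ij}(E_{12}+E_{21})$. Consequently there is a set of units $X'\ni1$
that completes the $s_i$ to a basis of $A$. It is infinite, because $\dim A$ is
uncountable.

Put $X:=X'\sqcup\{\infty\}$, $A_x:=kx$ for $x\in X'$, and
$A_\infty:=\mathrm{span}\{s_i\;|\;i\in\N\}$. Then $B=k$, as
$B=B\cdot1\subseteq A_1$. Every linear map $A_x\to A$ is right multiplication by
a unique element. For $x\in X'$ this holds because $x$ is a unit, and for
$x=\infty$ it is the bijectivity of (\ref{si}). So $A$ is dually Galois.

Finally, choose distinct elements $x_i\in X'$, $i\in\N$, and $a\in A$ with
$s_ia=x_i$ for all $i$. A solution of (\ref{Ex}) would satisfy
$x_i\ot x_i=s_i\,\psi(\infty\ot a)$ for every $i$. This is impossible, since
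$\psi(\infty\ot a)$ involves only finitely many elements of $X$.
\end{proof}

One may also ask whether the conclusion of the theorem can be strengthened. An
entwining is said to be \emph{induced by a Doi-Koppinen datum} over a bialgebra
$H$ iff there are a right $H$-comodule algebra structure
$a\mapsto a_{[0]}\ot a_{[1]}$ on $A$ and a right $H$-module coalgebra structure
on $C$ such that
\begin{equation}\label{DK}
\psi(c\ot a)=a_{[0]}\ot c\cdot a_{[1]}.
\end{equation}
Schauenburg \cite{Sch:doi}, using work of Tambara, showed that this is always so
when $\dim A<\infty$, but not in general. At the end of Section~1 of
\cite{SchSch:gen}, Schauenburg and Schneider leave two questions open. Is there a
$C$-Galois extension whose canonical entwining is not of the form (\ref{DK})? If
$\dim A<\infty$, can $H$ be chosen to be a Hopf algebra?

We answer both by means of algebras that have a basis of units (for such
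algebras see \cite{LopMooSza:alg}). Let $X\ni1$ be a basis of units of an algebra
$\Lambda$, with coordinate functionals $y^*$, $y\in X$, and put $\Lambda_x:=kx$.
Then $B=k$ and $\can(a\ot x)=ax\ot x$, so $\Lambda$ is $kX$-Galois. By (\ref{Ex})
its canonical entwining is
\begin{equation}\label{unit}
\psi(x\ot a)=\can(x^{-1}\ot xa)=\sum_{y\in X}y^*(xa)\,x^{-1}y\ot y .
\end{equation}
If the inverses $x^{-1}$ also form a basis, then $\psi$ is bijective by the first
equality. Since $\Delta_\Lambda(1)=1\ot1$ and $B=k$, the extension is then
\emph{principal} in the sense of \cite{BrzHaj:gal}, i.e., it is Galois,
coaugmented and equivariantly projective, and its canonical entwining is
bijective.

\begin{prop}\label{noDK}
Over every field there exist:
\begin{enumerate}
\item[\rm(i)] a finitely generated commutative principal extension of $k$ whose
canonical entwining is not induced by any Doi-Koppinen datum;
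\item[\rm(ii)] a three-dimensional commutative principal extension of $k$ whose
canonical entwining is not induced by any Doi-Koppinen datum over a Hopf algebra.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\Lambda=k[t,t^{-1}][\theta]/(\theta^2)$, and let $X$ consist of the
units
\[
y_n:=t^n+\theta t^{2n},\qquad x_n:=y_n-\theta t^n,\qquad n\in\Z .
\]
Note that $x_0=1$. The differences $y_n-x_n$ form a basis of $\theta\Lambda$, and
the $y_n$ give a basis of $\Lambda/\theta\Lambda$. So $X$ is a basis of
$\Lambda$. The same argument applies to the inverses
$y_n^{-1}=t^{-n}-\theta$ and $x_n^{-1}=y_n^{-1}+\theta t^{-n}$. We have
\[
y_nt=y_{n+1}+(y_{2n+1}-x_{2n+1})-(y_{2n+2}-x_{2n+2}).
\]
By (\ref{unit}), the coefficient of $x_{2n+2}$ in $\psi(y_n\ot t)$ is
$y_n^{-1}x_{2n+2}$, which is congruent to $t^{n+2}$ modulo $\theta$. These
coefficients span an infinite-dimensional space. On the other hand, (\ref{DK})
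would give $\psi(C\ot t)\subseteq F\ot C$ for a finite-dimensional
$F\subseteq\Lambda$. (The idea of using local finiteness as an obstruction comes
from \cite{Sch:doi}.)

(ii) Let $\Lambda=k[p,q]/(p,q)^2$ and $X=\{1,1+p,1+q\}$. The inverses $1$, $1-p$,
$1-q$ form a basis. Suppose that (\ref{DK}) holds for a Hopf algebra $H$ with
antipode $S$. Then the endomorphism $\Theta$ of $\Hom(\Lambda,C)$ given by
$\Theta(g)(a)=g(a_{[0]})\cdot a_{[1]}$ is bijective, with
$\Theta^{-1}(g)(a)=g(a_{[0]})\cdot S(a_{[1]})$. The space $\Hom(\Lambda,C)$ is
spanned by the maps $g=\varphi(\cdot)\,x$, where $\varphi\in\Lambda^*$ and
$x\in X$. For such a map,
\[
\Theta(g)(p)=(\varphi\ot C)\psi(x\ot p)
=\sum_{y\in X}y^*(xp)\,\varphi(x^{-1}y)\,y .
\]
Now $xp=p=(1+p)-1$ for every $x\in X$, so the group-like element $1+q$ never
occurs in $\Theta(g)(p)$. This contradicts the surjectivity of $\Theta$.
\end{proof}

We close the section with extensions that are covered by Corollary~\ref{ext}, but
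neither by the Galois-type results quoted in the Introduction nor by formula
(\ref{DK}).

\begin{example}
Let $\Lambda$ and $X_0:=X$ be as in the proof of Proposition~\ref{noDK}(i), and
let $X_1$ be any basis of units of $\Lambda$. Split $P=k[u,v]=P_0\oplus P_1$ into
its parts of even and odd total degree. Put
\[
A:=P\ot\Lambda,\qquad C:=k(X_0\sqcup X_1),\qquad A_x:=P_i\,x\quad(x\in X_i).
\]
Then $A$ is finitely generated and $B=P_0$. For $x\in X_0$ the $B$-module $A_x$
is freely generated by the unit $x$. For $x\in X_1$ it is generated by $ux$ and
$vx$. A $B$-linear map $g:A_x\to A$ then satisfies $uv\,g(ux)=u^2g(vx)$. Since
$A$ is free over the factorial ring $P$, there is a unique $r\in A$ with
$g(ux)=ur$ and $g(vx)=vr$. So $g$ is right multiplication by $x^{-1}r$, and by no
other element. Hence $A$ is dually Galois, and it has a unique compatible
entwining $\psi$.

Fix $x\in X_1$. The canonical map is not surjective, because the coefficient of
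$x$ in any element of its image lies in $uA+vA$. Nor is it injective, because it
annihilates $v\ot_Bux-u\ot_Bvx$. This element is non-zero, as one sees in the
quotient $\bar A\ot\bar A$ of $A\ot_BA$, where $\bar A=(P/(u,v)^2)\ot\Lambda$.
Finally, by (\ref{Ex}), the restriction of $\psi$ to $kX_0\ot\Lambda$ is given by
(\ref{unit}). The argument of Proposition~\ref{noDK}(i) therefore shows that
$\psi$ is not induced by a Doi-Koppinen datum. \dia
\end{example}

\section{Appendix}

Here we prove the lemma used in Theorem~\ref{main}. It is a closed graph theorem
for the finite topology on a dual space. The successive approximations are
modelled on the classical proof for Banach spaces, while the Baire category step
is replaced by a count of dimensions.

\begin{lem}\label{graph}
Let $M$ be a vector space, and let $T_n:M^*\to Z_n$, $n\geq1$, be linear maps to
vector spaces with $\dim Z_n<\dim k^{\N}$. Assume that the zero sequence is the
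only $(z_n)\in\prod_nZ_n$ with the following property: for every $N$ and every
finite-dimensional $Y\subseteq M$, there is a $\xi\in Y^\perp$ with $T_n\xi=z_n$
for all $n\leq N$. Then each $T_n$ vanishes on $Y_n^\perp$ for some
finite-dimensional $Y_n\subseteq M$.
\end{lem}

\begin{proof}
Put
\[
K_n:=\bigcap_{i\leq n}\kr T_i,\qquad
Y_n:=\{x\in M\;|\;\xi(x)=0\mbox{ for all }\xi\in K_n\}.
\]
Then $Y_n\subseteq Y_{n+1}$ and $K_n\subseteq Y_n^\perp$. Thus
$Y_n^*\cong M^*/Y_n^\perp$ is a quotient of $M^*/K_n$, which embeds in
$Z_1\times\dots\times Z_n$. It follows that $\dim Y_n^*<\dim k^{\N}$. The dual of
an infinite-dimensional space maps onto $k^{\N}$, so $Y_n$ is finite-dimensional.

Next, for every finite-dimensional $Y\subseteq M$ we have
\begin{equation}\label{dense}
Y_n^\perp\subseteq K_n+Y^\perp .
\end{equation}
Indeed, restrict the elements of $K_n$ to the finite-dimensional space $Y_n+Y$.
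The restrictions form a subspace of $(Y_n+Y)^*$ whose common kernel is $Y_n$. So
they exhaust the functionals on $Y_n+Y$ that vanish on $Y_n$, and (\ref{dense})
follows.

Fix $m$ and $\xi_m\in Y_m^\perp$. Using (\ref{dense}) with $Y=Y_{n+1}$, choose
recursively $\xi_{n+1}\in Y_{n+1}^\perp$, for $n\geq m$, such that
$\xi_n-\xi_{n+1}\in K_n$. For each $i$ the value $T_i\xi_n$ is the same for all
$n\geq\max(i,m)$. Call it $z_i$. Given $N\geq m$ and a finite-dimensional $Y$,
inclusion (\ref{dense}) provides $\xi\in Y^\perp$ with $\xi_N-\xi\in K_N$. Then
$T_i\xi=T_i\xi_N=z_i$ for all $i\leq N$. By assumption, all $z_i$ are zero. In
particular $T_m\xi_m=z_m=0$, so $T_m$ vanishes on $Y_m^\perp$.
\end{proof}

\end{document}
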